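\documentclass[a4paper,british]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of well-posedness for Volterra equations\\
driven by convolutional rough paths}
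\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pr\"omel and Trabs on existence,
uniqueness and local Lipschitz dependence for rough Volterra equations of
convolution type with possibly singular kernels. The equation is solved by one
contraction in a space of controlled paths, on which the resonant term is given
by an absolutely convergent series. Neither the commutator lemma of
paracontrolled calculus nor a paralinearisation theorem is needed. The full
range of Besov parameters is covered, and the assumption on the drift kernel is
weakened.
\end{abstract}

\section{Introduction}

Volterra equations describe systems which remember their past through a kernel.
With a random input they include stochastic differential equations with delay
or with fractional derivatives, as well as models of rough volatility. The basic
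example is
\[
u(t)=u_0+\int_{-\infty}^t\phi(t-s)\sigma(u(s))\dd\vartheta(s),\quad t\in\R,
\]
with an irregular signal $\vartheta$ and a kernel $\phi$ that may be singular.

A pathwise treatment in the spirit of Lyons \cite{Lyons} was first given by Deya
and Tindel \cite{DT1,DT2}, whose results beyond the Young regime concern regular
kernels. Pr\"omel and Trabs \cite{PT} reached singular kernels by means of the
paracontrolled distributions of Gubinelli, Imkeller and Perkowski \cite{GIP}.
They enhance the noise $\xi=\dot\vartheta$ by the resonant term
$\pi(\phi*\xi,\xi)$ and call the pair a convolutional rough path. Their main
result, \cite[Theorem~3.10]{PT}, states that the solution map extends in a
locally Lipschitz way to such pairs. Harang and Tindel \cite{HT} later developed
a theory based on a Volterra sewing lemma. It uses H\"older signals, pointwise
bounds on the kernel and a different enhancement, and does not contain this
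result. The only earlier proof known to us is the one in \cite{PT}.

That proof imports a commutator lemma and paralinearisation estimates from
\cite{PT16} and adds a commutator estimate for convolutions. It solves the
equation for smooth noise and expands the resonant term into five types of
terms. These are estimated once for an a priori bound and once more for the
difference of two solutions.

The aim of this article is to prove the whole theorem with less. We describe
the solution by its increments, as a path controlled by $w=\phi*\xi$, and make
three simplifications.

First, if $f$ is controlled by $w$ with derivative $f'$, and $\mu$ stands for
$\pi(w,\xi)$, then the resonant term of $f$ and $\xi$ is
\[
f'\mu+\sum_j\big(\tilde\Delta_jf-f'\tilde\Delta_jw\big)\Delta_j\xi,
\]
where $\tilde\Delta_j$ is a widened Littlewood-Paley block. The commutator lemma
would show that the series has positive regularity. This is more than is needed:
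it is added to $f'\mu$, whose regularity is not positive. Absolute convergence
in Lebesgue spaces suffices, and this follows from H\"older's inequality.

Second, we ask the remainder of a controlled path only for an order slightly
above the one which makes the series converge. This order is smaller than one,
so Taylor's formula replaces paralinearisation. It also gives a linear bound,
from which uniqueness among all solutions follows at once.

Third, we measure the remainder in a sum of two Lebesgue spaces. The drift then
becomes part of the remainder. No second reference path, no mixed resonant term
and no moment condition on the drift kernel appear.

Several ingredients are known. Controlled paths and their composition with
smooth maps are due to Gubinelli \cite{Gub}, see also \cite{FH}, and Besov
versions were developed by Friz and Seeger \cite{FS}. That paraproducts are
controlled paths was observed in \cite{GIP,GIP16}; for much more general
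statements see \cite{BH,MP}. Our Lemma~\ref{lem:conv} combines this observation
with the idea behind \cite[Lemma~3.4]{PT}, and is proved here in full. The
series above is modelled on the first step in the proof of the commutator lemma
\cite[Lemmas~2.3 and~2.4]{GIP}. Only textbook properties of Besov spaces are
used without proof.

\medskip

\textit{Plan of the paper:} Section~\ref{sec:besov} fixes the notation and lists
these properties. In Section~\ref{sec:main} we establish the estimates for
controlled paths, and state and prove the main result, Theorem~\ref{thm:main}.
Appendix~\ref{sec:app} contains one elementary lemma on products and
compositions.

\subsection{The Volterra equation}

As in \cite{PT}, we consider
\begin{equation}\label{eq:volterra}
u=u_0+\phi_1*\big(\sigma_1(u)\xi_1\big)+\phi_2*\big(\sigma_2(u)\xi_2\big)
\quad\text{on }\R,
\end{equation}
where, for $j=1,2$,
\begin{itemize}
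\item the unknown $u$ and the initial condition $u_0$ take values in $\R^n$,
\item the kernel $\phi_j$ is real-valued, with no restriction on its support,
\item $\sigma_j\colon\R^n\to\mathcal L(\R^m,\R^n)$ is a vector field,
\item the signal $\xi_j$ is an $\R^m$-valued distribution.
\end{itemize}
The first convolution is the \emph{rough term} and the second is the
\emph{drift}. Products of vector- and matrix-valued objects are understood with
the natural contraction of indices.

\section{Besov spaces and paraproducts}\label{sec:besov}

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood-Paley blocks of a smooth dyadic
partition of unity on $\R$. Put $\Delta_{-2}:=0$ and
$\tilde\Delta_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. For $s\in\R$ and
$\ell\in[1,\infty]$ we write $\B^s_\ell$ for the Besov space
$\B^s_{\ell,\infty}(\R)$, with norm
\[
\|f\|_{s,\ell}:=\sup_{j\ge-1}2^{js}\|\Delta_jf\|_{L^\ell}.
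\]
Increments are denoted by $\delta_hf:=f(\cdot+h)-f$. The space $C^k$ consists of
the bounded functions with bounded continuous derivatives up to order $k$.
Constants implicit in $\lesssim$ may depend on exponents, dimensions and
kernels.

We use the following standard facts, see \cite[Chapter~2]{BCD} and
\cite[Section~2.5.12]{Triebel}.
\begin{itemize}
\item[(B1)] If $\ell\le k$ and $t-1/k\le s-1/\ell$, then
$\B^s_\ell\subseteq\B^t_k$. Moreover, $L^\ell\subseteq\B^0_\ell$, and
$\B^s_\ell\subseteq L^\infty$ for $s>1/\ell$.
\item[(B2)] If $g_j$ has spectrum in $2^j\mathcal A$ for a fixed annulus
$\mathcal A$, then
$\|\sum_{j\ge-1}g_j\|_{s,\ell}\lesssim\sup_j2^{js}\|g_j\|_{L^\ell}$. For $s>0$
the annulus may be replaced by a ball.
\item[(B3)] For $0<s<1$ the norm $\|f\|_{s,\ell}$ is equivalent to
$\|f\|_{L^\ell}+\sup_{h\ne0}|h|^{-s}\|\delta_hf\|_{L^\ell}$.
\end{itemize}
Bony's decomposition \cite{Bony} is $fg=T_fg+T_gf+\pi(f,g)$, where
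\[
T_fg:=\sum_jf_j\,\Delta_jg,\qquad f_j:=\sum_{i\le j-2}\Delta_if,\qquad
\pi(f,g):=\sum_j\tilde\Delta_jf\,\Delta_jg.
\]
The $j$-th terms of $T_fg$ and $\pi(f,g)$ have spectrum in an annulus and in a
ball of size $2^j$, respectively. Hence (B2) and H\"older's inequality give, for
$1/\ell=1/\ell_1+1/\ell_2\le1$,
\begin{equation}\label{eq:bony}
\begin{aligned}
\|T_fg\|_{s,\ell}&\lesssim\|f\|_{L^\infty}\|g\|_{s,\ell},\\
\|T_fg\|_{s+t,\ell}&\lesssim\|f\|_{t,\ell_1}\|g\|_{s,\ell_2}&&\text{if }t<0,\\
\|\pi(f,g)\|_{s+t,\ell}&\lesssim\|f\|_{t,\ell_1}\|g\|_{s,\ell_2}&&\text{if }s+t>0.
\end{aligned}
\end{equation}
Since $\Delta_j(\phi*g)=\Delta_j\phi*\tilde\Delta_jg$, Young's inequality yields
\begin{equation}\label{eq:young}
\|\phi*g\|_{s+\gamma,\ell}\lesssim\|\phi\|_{\gamma,1}\|g\|_{s,\ell}.
\end{equation}

A map from a subset of a normed space to a normed space is called
\emph{boundedly Lipschitz} if it is Lipschitz on every bounded subset of its
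domain. Bounded multilinear maps have this property, and it is preserved under
sums and compositions.

\section{Existence, uniqueness and stability}\label{sec:main}

Throughout we assume $p\in[3,\infty]$, $0<\beta_1\le\beta_2\le1$,
$0<\gamma_1\le\gamma_2$ and
\begin{equation}\label{eq:exponents}
\alpha:=\beta_1+\gamma_1-1\in(1/p,1),\qquad2\alpha+\beta_1>1,\qquad
\alpha+\beta_2>1.
\end{equation}
The kernels satisfy
\begin{equation}\label{eq:kernels}
\phi_1\in\B^{\gamma_1}_1,\qquad\phi_2\in\B^{\gamma_2}_1,\qquad
(\cdot-r_1)\phi_1\in\B^{\gamma_1+1}_1\quad\text{for some }r_1\in\R.
\end{equation}
We set $\kappa:=\alpha+\beta_1-1$ and $\alpha_2:=\beta_2+\gamma_2-1\ge\alpha$.
The data of the equation are the elements
\[
X=\big(u_0^{(1)},u_0^{(2)},u_0^\#,\xi_1,\mu,\xi_2\big)\in\mathcal X:=
\B^\alpha_p\times\B^\alpha_p\times\B^{2\alpha}_{p/2}\times\B^{\beta_1-1}_p
\times\B^\kappa_{p/2}\times\B^{\beta_2-1}_p.
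\]
They determine $w_1:=\phi_1*\xi_1\in\B^\alpha_p$,
$w_2:=\phi_2*\xi_2\in\B^{\alpha_2}_p$ and the initial condition
\[
u_0:=T_{u_0^{(1)}}w_1+T_{u_0^{(2)}}w_2+u_0^\#\in\B^\alpha_p.
\]
We call $(\xi_1,\mu)$ a \emph{smooth lift} if $\xi_1\in C_c^\infty$ and
$\mu=\pi(w_1,\xi_1)$. The \emph{convolutional rough paths} of
\cite[Definition~3.6]{PT} are the limits of smooth lifts in
$\B^{\beta_1-1}_p\times\B^\kappa_{p/2}$.

\subsection{Regular signals}

The first lemma treats the drift. If $\kappa>0$, it treats the rough term as
well.

\begin{lem}\label{lem:drift}
Let $\beta\in(1-\alpha,1]$, $\phi\in\B^\gamma_1$ and $\sigma\in C^2$ with
$\sigma(0)=0$. Then
\[
\|\phi*(\sigma(u)\xi)\|_{\beta+\gamma-1,p}\lesssim
\|\sigma\|_{C^1}\|u\|_{\alpha,p}\|\xi\|_{\beta-1,p}.
\]
In these norms $(u,\xi)\mapsto\phi*(\sigma(u)\xi)$ is boundedly Lipschitz,
uniformly for $\|\sigma\|_{C^2}\le1$.
\end{lem}

\begin{proof}
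Apply Lemma~\ref{lem:aux}(ii) and (iii) to $u\mapsto\sigma(u)$. The map
$(f,\xi)\mapsto\phi*(f\xi)$ is bilinear, and it is bounded by
Lemma~\ref{lem:aux}(i) and \eqref{eq:young}.
\end{proof}

\subsection{Rough signals}

We now suppose that $\kappa\le0$, so that $\kappa\in(-\alpha,0]$ and
$\beta_1<1$. We drop the index $1$ from $\beta_1,\gamma_1,\phi_1,r_1,\xi_1$ and
$w_1$. Define $q\in[p,2p]$ and choose $a>0$ by
\begin{equation}\label{eq:aq}
\frac2q:=\min\Big\{\frac2p,\frac1p-\kappa\Big\},\qquad
1-\beta<2a<\min\Big\{1,\ \alpha_2,\ 2\Big(\alpha-\frac1p+\frac1q\Big)\Big\}.
\end{equation}
Such an $a$ exists by \eqref{eq:exponents}, because
\[
\alpha_2-(1-\beta)=(\alpha+\beta_2-1)+(\gamma_2-\gamma)>0,\qquad
2\Big(\alpha-\frac1p+\frac1q\Big)=\min\Big\{2\alpha,\ 1-\beta+\alpha-\frac1p\Big\}.
\]
Remainders will be measured in the Banach space
\[
Y:=L^{q/2}+L^p,\qquad
\|g\|_Y:=\inf\big\{\|g_1\|_{L^{q/2}}+\|g_2\|_{L^p}:g=g_1+g_2\big\},
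\]
on which multiplication by $b\in L^\infty$ has norm at most $\|b\|_{L^\infty}$.
For $p=\infty$ we simply have $Y=L^\infty$. The choice \eqref{eq:aq} is made for
the sake of the following embeddings.

\begin{lem}\label{lem:emb}
We have $\B^s_p\subseteq\B^{s-\alpha+a}_q$ for all $s\in\R$, and
\begin{align}
\|z\|_{\alpha,p}+\sup_{h\ne0}|h|^{-2a}\|\delta_hz\|_Y
&\lesssim\min\big\{\|z\|_{2\alpha,p/2},\|z\|_{\alpha_2,p}\big\},\label{eq:smooth}\\
\|gk\|_{\kappa,p/2}&\lesssim\|g\|_Y\|k\|_{L^p}.\label{eq:holder}
\end{align}
\end{lem}

\begin{proof}
The first claim is (B1). Also by (B1),
$\B^{2\alpha}_{p/2}\subseteq\B^\alpha_p\cap\B^{2a}_{q/2}$ and
$\B^{\alpha_2}_p\subseteq\B^\alpha_p\cap\B^{2a}_p$, so \eqref{eq:smooth} follows
from (B3). H\"older's inequality gives $Y\cdot L^p\subseteq L^\ell+L^{p/2}$ with
$1/\ell=2/q+1/p\in[2/p,1]$. Both summands embed into $\B^\kappa_{p/2}$ by (B1),
since $\kappa\le2/p-1/\ell\le0$.
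\end{proof}

\begin{defn}
A pair $(u,u')\in(\B^\alpha_p)^2$ is \emph{controlled} by $w\in\B^\alpha_p$ if
its remainder $R_h:=\delta_hu-u'\delta_hw$ satisfies
\[
[R]:=\sup_{h\ne0}|h|^{-2a}\|R_h\|_Y<\infty.
\]
We identify the pair with the triple $\bu=(u,u',R)$, write $\D(w)$ for the space
of these triples, and set
\[
\nn{\bu}:=\|u\|_{\alpha,p}+\|u'\|_{\alpha,p}+[R].
\]
\end{defn}

By (B3), $h\mapsto R_h$ is continuous with values in $L^p\subseteq Y$. Thus all
the spaces $\D(w)$ lie in one normed space of triples, and $\nn{\bu-\tilde\bu}$
makes sense for paths controlled by different $w$ and $\tilde w$. Each $\D(w)$
is complete. Indeed, a Cauchy sequence converges in $(\B^\alpha_p)^2$, so its
remainders converge in $Y$ for each $h$, and the Cauchy estimate for $[\,\cdot\,]$
passes to the limit. By \eqref{eq:smooth}, $z\mapsto(z,0)$ embeds both
$\B^{2\alpha}_{p/2}$ and $\B^{\alpha_2}_p$ into $\D(w)$, with the remainder
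$\delta_hz$ independent of $w$.

We need three operations: convolution, composition and the resonant product.
The first lemma will be used with $(K,\nu)=(\phi,\gamma)$, and with the Dirac
mass $K$ at the origin, for which $\nu=r=0$.

\begin{lem}\label{lem:conv}
Let $\nu\ge0$, $K\in\B^\nu_1$ and $(\cdot-r)K\in\B^{\nu+1}_1$. For
$f\in\B^\alpha_p$ and $g\in\B^{\alpha-\nu}_p$ the pair $(K*T_fg,f(\cdot-r))$ is
controlled by $K*g$. Its remainder $R$ is bilinear in $(f,g)$, and
\[
\|K*T_fg\|_{\alpha,p}+[R]\lesssim\|f\|_{\alpha,p}\|g\|_{\alpha-\nu,p}.
\]
\end{lem}

\begin{proof}
Bilinearity is clear, and the first term is bounded by \eqref{eq:bony} and
\eqref{eq:young}. To bound $[R]$ we may assume
$\|f\|_{\alpha,p}=\|g\|_{\alpha-\nu,p}=1$. Write $g_j:=\Delta_jg$. Choose
functions $\psi_j$ whose Fourier transforms belong to $C_c^\infty$ and equal one
on the spectra of $g_j$ and $f_jg_j$. For $j\ge0$ we take
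$\psi_j=2^j\psi(2^j\cdot)$ with a fixed $\psi$ whose spectrum avoids the origin.
Put $K_j:=\psi_j*K$ and $\omega_j(y):=1+2^j|y-r|$.

\emph{Step 1: The kernels.} Only blocks $\Delta_iG$ with $|i-j|\lesssim1$
contribute to $\psi_j*G$, so $\|\psi_j*G\|_{L^1}\lesssim2^{-js}\|G\|_{s,1}$. The
same holds with $2^jy\psi_j(y)$ in place of $\psi_j(y)$. The identity
\[
(\cdot-r)K_j=(y\psi_j)*K+\psi_j*\big((\cdot-r)K\big),
\]
and the same argument with $2^{-j}\partial\psi_j$ in place of $\psi_j$, give
\begin{equation}\label{eq:weighted}
\|\omega_jK_j\|_{L^1}+2^{-j}\|\omega_j\partial K_j\|_{L^1}\lesssim2^{-j\nu}.
\end{equation}
Note that $\omega_j^a\le\omega_j$ and
$\omega_j(y)\le(1+2^j|t|)\,\omega_j(y+t)$. If $2^j|h|\le1$, we write
$\delta_hK_j=\int_0^h\partial K_j(\cdot+t)\dd t$. Otherwise we bound the two
terms of $\delta_hK_j$ separately. This yields
\begin{equation}\label{eq:kernel}
\|\omega_j^a\,\delta_hK_j\|_{L^1}\lesssim2^{-j\nu}\min\big\{2^j|h|,(2^j|h|)^a\big\}.
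\end{equation}

\emph{Step 2: The remainder.} The series $K*T_fg=\sum_jK_j*(f_jg_j)$ and
$K*g=\sum_jK_j*g_j$ converge absolutely in $L^p$. Therefore
\[
R_h(x)=\sum_j\int_\R\delta_hK_j(y)\big(f_j(x-y)-f(x-r)\big)g_j(x-y)\dd y.
\]
Lemma~\ref{lem:emb} gives $\|f\|_{a,q}\lesssim1$ and
$\|g_j\|_{L^q}\lesssim2^{j(\nu-a)}$. In particular, by (B3),
\[
\|f_j(\cdot-y)-f(\cdot-r)\|_{L^q}\le\|f_j-f\|_{L^q}+\|\delta_{y-r}f\|_{L^q}
\lesssim2^{-ja}\omega_j(y)^a.
\]
By the inequalities of Minkowski and H\"older, \eqref{eq:kernel} and $0<2a<1$,
\[
\|R_h\|_{L^{q/2}}\lesssim|h|\sum_{2^j|h|\le1}2^{j(1-2a)}
+|h|^a\sum_{2^j|h|>1}2^{-ja}\lesssim|h|^{2a}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:comp}
Let $\sigma\in C^3$ with $\sigma(0)=0$ and $\bu\in\D(w)$. Then
$\sigma(\bu):=(\sigma(u),D\sigma(u)u')$ belongs to $\D(w)$ and
\begin{equation}\label{eq:linear}
\nn{\sigma(\bu)}\lesssim\|\sigma\|_{C^2}\big(1+\|w\|_{\alpha,p}^2\big)
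\big(1+\|u'\|_{L^\infty}\big)\nn{\bu}.
\end{equation}
The map $\bu\mapsto\sigma(\bu)$ is boundedly Lipschitz on $\bigcup_w\D(w)$,
uniformly for $\|\sigma\|_{C^3}\le1$.
\end{lem}

\begin{proof}
For the components $\sigma(u)$ and $D\sigma(u)u'$ both claims follow from
Lemma~\ref{lem:aux}(ii) and (iii). It remains to consider the remainder
$R^\sigma$. With $v:=u'\delta_hw$ it equals
\[
R^\sigma_h=\big(\sigma(u+v+R_h)-\sigma(u+v)\big)
+\big(\sigma(u+v)-\sigma(u)-D\sigma(u)v\big).
\]
The first term is $R_h$ multiplied by a function bounded by $\|\sigma\|_{C^1}$.
The second is at most $\|\sigma\|_{C^2}|v|^2$ in modulus. Since
$\B^\alpha_p\subseteq\B^a_q$, we obtain
\[
[R^\sigma]\lesssim\|\sigma\|_{C^2}\big([R]+\|u'\|_{L^\infty}^2\|w\|_{\alpha,p}^2\big).
\]
As $\|u'\|_{L^\infty}\lesssim\nn{\bu}$, this proves \eqref{eq:linear}. For the
Lipschitz property we use instead the formula
\[
R^\sigma_h=D\sigma(u)R_h
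+\Big(\int_0^1(1-t)D^2\sigma(u+t\delta_hu)\dd t\Big)(\delta_hu,\delta_hu),
\]
in which $w$ does not occur. The two coefficients are bounded Lipschitz
functions of $u\in L^\infty$ with values in $L^\infty$, uniformly in $h$. They
multiply $R_h$ and a bilinear expression satisfying
$\|\delta_hu\otimes\delta_h\tilde u\|_{L^{q/2}}\lesssim
|h|^{2a}\|u\|_{\alpha,p}\|\tilde u\|_{\alpha,p}$. The claim follows.
\end{proof}

\begin{lem}\label{lem:res}
For $\bff=(f,f',R)\in\D(w)$ the series in
\[
\Pi(\bff):=f'\mu+\sum_{j\ge-1}\big(\tilde\Delta_jf-f'\tilde\Delta_jw\big)\Delta_j\xi
\]
converges absolutely in $\B^\kappa_{p/2}$, and
\[
\|\Pi(\bff)\|_{\kappa,p/2}\lesssim
\big(\|\mu\|_{\kappa,p/2}+(1+\|w\|_{\alpha,p})\|\xi\|_{\beta-1,p}\big)\nn{\bff}.
\]
Moreover, $\Pi(\bff)$ is a boundedly Lipschitz function of $(\bff,w,\xi,\mu)$.
If $(\xi,\mu)$ is a smooth lift, then $\Pi(\bff)=\pi(f,\xi)$.
\end{lem}

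\begin{proof}
Write $\tilde\Delta_jf=\int k_j(h)f(\cdot+h)\dd h$ and $c_j:=\int k_j(h)\dd h$.
Then $c_j=0$ for $j\ge1$, and $\int|h|^{2a}|k_j(h)|\dd h\lesssim2^{-2aj}$ by
scaling. By the definition of $R$,
\[
\Pi(\bff)=f'\mu+(f-f'w)\sum_{j\le0}c_j\Delta_j\xi
+\sum_j\Big(\int_\R k_j(h)R_h\dd h\Big)\Delta_j\xi.
\]
The first term is bounded by Lemma~\ref{lem:aux}(i), as $-\alpha<\kappa\le0$.
The second is bounded by \eqref{eq:holder}, as
$\|f-f'w\|_{L^p}\lesssim(1+\|w\|_{\alpha,p})\nn{\bff}$. Again by
\eqref{eq:holder}, the $j$-th term of the series has norm at most a constant
times
\[
2^{j(1-\beta-2a)}\,[R]\,\|\xi\|_{\beta-1,p},
\]
which is summable by \eqref{eq:aq}. This also exhibits $\Pi(\bff)$ as a sum of
bounded multilinear expressions in $f,f',R,w,\xi,\mu$, so it is boundedly
Lipschitz. For a smooth lift, $\mu=\sum_j\tilde\Delta_jw\,\Delta_j\xi$ converges
absolutely in $L^{p/2}$, and the terms containing $f'$ in the definition of
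$\Pi(\bff)$ cancel.
\end{proof}

We therefore define the product of $\bff\in\D(w)$ with the enhanced noise by
\[
\bff\diamond\xi:=T_f\xi+T_\xi f+\Pi(\bff).
\]
For a smooth lift this is the ordinary product $f\xi$. We can now state the
result, for either sign of $\kappa$.

\begin{defn}\label{def:sol}
If $\kappa>0$, a \emph{solution} is a function $u\in\B^\alpha_p$ satisfying
\eqref{eq:volterra}, with the products of Lemma~\ref{lem:drift}. If
$\kappa\le0$, it is a function $u\in\B^\alpha_p$ such that
\[
\bu:=\big(u,\ u_0^{(1)}+\sigma_1(u(\cdot-r_1))\big)\in\D(w_1)
\]
and \eqref{eq:volterra} holds with $\sigma_1(\bu)\diamond\xi_1$ in place of
$\sigma_1(u)\xi_1$.
\end{defn}

This includes the paracontrolled ansatz of \cite{PT}. Indeed, by
Lemma~\ref{lem:conv} for the Dirac mass and by \eqref{eq:smooth}, every function
$T_{v^{(1)}}w_1+T_{v^{(2)}}w_2+v^\#$ with $v^{(1)},v^{(2)}\in\B^\alpha_p$ and
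$v^\#\in\B^{2\alpha}_{p/2}$ is controlled by $w_1$ with derivative $v^{(1)}$.

\begin{thm}\label{thm:main}
Let $p\in[3,\infty]$, $0<\beta_1\le\beta_2\le1$ and $0<\gamma_1\le\gamma_2$
satisfy \eqref{eq:exponents}, and let the kernels satisfy \eqref{eq:kernels}.
For every $M>0$ there is $c>0$, depending only on $M$, the exponents, the
dimensions and the kernels, with the following property. Suppose that
$\sigma_1\in C^3$ and $\sigma_2\in C^2$ satisfy $\sigma_1(0)=\sigma_2(0)=0$ and
\[
\Delta:=\|\sigma_1\|_{C^3}\|\phi_1\|_{\gamma_1,1}
+\|\sigma_2\|_{C^2}\|\phi_2\|_{\gamma_2,1}\le c.
\]
Then, on the ball $\{X\in\mathcal X:\|X\|<M\}$:
\begin{enumerate}
\item The Volterra equation \eqref{eq:volterra} has exactly one solution
$u=S(X)\in\B^\alpha_p$.
\item The It\^o-Lyons map $S$ is Lipschitz continuous with values in
$\B^\alpha_p$.
\item If $(\xi_1,\mu)$ is a smooth lift, then $S(X)$ is the only function in
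$\B^\alpha_p$ which solves \eqref{eq:volterra} with the ordinary product
$\sigma_1(u)\xi_1$. Hence the restriction of $S$ to convolutional rough paths is
the unique continuous extension of the classical solution map.
\end{enumerate}
\end{thm}

\begin{rem}
Taking $M$ larger than the norm of the given data, we obtain
\cite[Theorem~3.10]{PT}. There it is assumed in addition that $\alpha>1/3$, that
$(\xi_1,\mu)$ is a convolutional rough path, and that
$(\cdot-r_2)\phi_2\in\B^{\gamma_2+1}_1$ for some $r_2\in\R$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}

If $\phi_j=0$, we may replace $\sigma_j$ by zero. Hence we can assume that
$\epsilon:=\|\sigma_1\|_{C^3}+\|\sigma_2\|_{C^2}\lesssim\Delta$, and it suffices
to prove the theorem for small $\epsilon\le1$. All data have norm less than $M$.

\medskip

\emph{Step 1: The fixed point problem.} Let $\kappa\le0$. For $\bu\in\D(w)$ and
$\bff:=\sigma_1(\bu)$, with first component $f=\sigma_1(u)$, define
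\begin{align*}
\bu_0&:=\big(T_{u_0^{(1)}}w,\ u_0^{(1)}\big)+\big(T_{u_0^{(2)}}w_2,\ 0\big)
+\big(u_0^\#,\ 0\big),\\
\Psi_X(\bu)&:=\big(\phi*T_f\xi,\ f(\cdot-r)\big)
+\big(\phi*(T_\xi f+\Pi(\bff)),\ 0\big)+\big(\phi_2*(\sigma_2(u)\xi_2),\ 0\big).
\end{align*}
In each line the first pair is controlled by $w$, by Lemma~\ref{lem:conv}. The
other pairs are covered by \eqref{eq:smooth}. Indeed, $T_{u_0^{(2)}}w_2$ and the
drift lie in $\B^{\alpha_2}_p$ by \eqref{eq:bony} and Lemma~\ref{lem:drift}.
Moreover, $T_\xi f+\Pi(\bff)\in\B^\kappa_{p/2}$ by \eqref{eq:bony} and
Lemma~\ref{lem:res}, and convolution with $\phi$ maps this space to
$\B^{2\alpha}_{p/2}$. The solutions correspond exactly to the fixed points of
$\Phi_X:=\bu_0+\Psi_X$ in $\D(w)$.

The bounds in these lemmas and \eqref{eq:linear} provide a constant $C$,
independent of $\epsilon$, such that
\begin{gather}
\nn{\bu_0}\le C,\qquad\|u_0^{(1)}\|_{L^\infty}+1\le C,\qquad
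\nn{\bu_0-\tilde\bu_0}\le C\|X-\tilde X\|,\label{eq:E1}\\
\nn{\Psi_X(\bu)}\le C\epsilon\big(1+\|u'\|_{L^\infty}\big)\nn{\bu}.\label{eq:E2}
\end{gather}
Here a tilde marks the objects belonging to a second datum $\tilde X$. The map
$(X,\bu)\mapsto\Psi_X(\bu)$ is built from bounded multilinear maps and the maps
in Lemmas~\ref{lem:drift}, \ref{lem:comp} and~\ref{lem:res}. It is therefore
boundedly Lipschitz, uniformly for $\epsilon\le1$. Since it depends linearly on
$(\sigma_1,\sigma_2)$, there is $C'$, independent of $\epsilon$, with
\begin{equation}\label{eq:E3}
\nn{\Psi_X(\bu)-\Psi_{\tilde X}(\tilde\bu)}\le
C'\epsilon\big(\nn{\bu-\tilde\bu}+\|X-\tilde X\|\big)
\end{equation}
for all $\bu\in\D(w)$ and $\tilde\bu\in\D(\tilde w)$ of norm at most $2C$.

If $\kappa>0$, we replace $\D(w)$ by $\B^\alpha_p$, set all derivatives $u'$ to
zero, and take $\bu_0:=u_0$ and $\Psi_X(u):=\sum_j\phi_j*(\sigma_j(u)\xi_j)$.
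Then \eqref{eq:E1}--\eqref{eq:E3} hold by \eqref{eq:bony}, \eqref{eq:young} and
Lemma~\ref{lem:drift}. The next step applies to both cases.

\medskip

\emph{Step 2: Proof of (i) and (ii).} Let $\epsilon$ be so small that
$C(1+C)\epsilon\le1/2$ and $C'\epsilon\le1/2$. The derivative component of
$\Phi_X(\bu)$ is bounded by $\|u_0^{(1)}\|_{L^\infty}+\|\sigma_1\|_{L^\infty}\le C$
for every $\bu$. Whenever $\|u'\|_{L^\infty}\le C$, we have
\[
\nn{\Phi_X(\bu)}\le C+\tfrac12\nn{\bu}
\]
by \eqref{eq:E1} and \eqref{eq:E2}. Consequently the non-empty closed set
\[
\big\{\bu\in\D(w):\ \nn{\bu}\le2C,\ \|u'\|_{L^\infty}\le C\big\}
\]
is invariant under $\Phi_X$ and contains every fixed point of $\Phi_X$. On this
set $\Phi_X$ is a contraction by \eqref{eq:E3}, which proves (i). The fixed
points for $X$ and $\tilde X$ satisfy
\[
\nn{\bu-\tilde\bu}\le\big(C+\tfrac12\big)\|X-\tilde X\|+\tfrac12\nn{\bu-\tilde\bu},
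\]
which proves (ii).

\medskip

\emph{Step 3: Proof of (iii).} Let $(\xi,\mu)$ be a smooth lift. For $\kappa>0$
the two notions of solution are the same, so let $\kappa\le0$. Since
$\bff\diamond\xi=f\xi$, the function $S(X)$ is a classical solution. Conversely,
let $u\in\B^\alpha_p$ be a classical solution and $f:=\sigma_1(u)$. As $\xi$ is
smooth, $\pi(f,\xi)\in L^{p/2}\subseteq\B^\kappa_{p/2}$. Thus
\[
u=u_0+\phi*T_f\xi+\phi*\big(T_\xi f+\pi(f,\xi)\big)+\phi_2*(\sigma_2(u)\xi_2)
\]
is controlled by $w$ with derivative $u_0^{(1)}+f(\cdot-r)$, exactly as in
Step~1. So $u$ is a solution in the sense of Definition~\ref{def:sol}, and
$u=S(X)$. The last assertion follows from (ii), because smooth lifts are dense
in the convolutional rough paths. \qed

\begin{rem}
The paracontrolled structure of the solution can be read off afterwards. Assume
$\beta_1<1$ and $(\cdot-r_2)\phi_2\in\B^{\gamma_2+1}_1$. In the notation of
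Lemma~\ref{lem:conv},
\[
\big(K*T_fg-T_{f(\cdot-r)}(K*g)\big)(x)
=\sum_j\int_\R K_j(y)\big(f_j(x-y)-f_j(x-r)\big)g_j(x-y)\dd y.
\]
The $j$-th term has spectrum in an annulus of size $2^j$. By (B3) and
\eqref{eq:weighted}, whose proof does not involve the sign of $\kappa$, its
$L^{p/2}$-norm is $O(2^{-2\alpha j})$. Hence the sum lies in
$\B^{2\alpha}_{p/2}$ by (B2). Apply this to both kernels, with $\nu=\gamma_1$.
The terms $T_{\xi_j}\sigma_j(u)$ and the two resonant terms lie in
$\B^\kappa_{p/2}$, so we obtain the ansatz of \cite{PT}:
\[
u-\sum_{j=1,2}T_{u_0^{(j)}+\sigma_j(u(\cdot-r_j))}w_j\in\B^{2\alpha}_{p/2}.
\]
\end{rem}

\appendix

\section{Products and compositions in Besov spaces}\label{sec:app}

\begin{lem}\label{lem:aux}
Let $p\in[3,\infty]$, $\alpha\in(1/p,1)$ and $f,u,v\in\B^\alpha_p$.
\begin{enumerate}
\item If $\ell\in\{p/2,p\}$ and $-\alpha<s\le0$, then
$\|fg\|_{s,\ell}\lesssim\|f\|_{\alpha,p}\|g\|_{s,\ell}$.
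\item We have $\|uv\|_{\alpha,p}\lesssim\|u\|_{\alpha,p}\|v\|_{\alpha,p}$ and,
for $F\in C^1$,
\[
\|F(u)-F(0)\|_{\alpha,p}\lesssim\|F\|_{C^1}\|u\|_{\alpha,p},\qquad
\|F(u)v\|_{\alpha,p}\lesssim
\|F\|_{C^1}\big(\|v\|_{\alpha,p}+\|u\|_{\alpha,p}\|v\|_{L^\infty}\big).
\]
\item For $F\in C^2$,
\[
\|F(u)-F(v)\|_{\alpha,p}\lesssim
\|F\|_{C^2}\big(1+\|u\|_{\alpha,p}+\|v\|_{\alpha,p}\big)\|u-v\|_{\alpha,p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\eta:=\alpha-1/p>0$ and use \eqref{eq:bony} and (B1). The term $T_fg$
lies in $\B^s_\ell$ because $f\in L^\infty$. So does $T_gf$, because
$g\in\B^{s-\eta}_\ell$ and $f\in\B^\eta_\infty$. Finally,
$\pi(f,g)\in\B^{\alpha+s}_k\subseteq\B^s_\ell$ with $1/k=1/p+1/\ell\le1$.

(ii) This follows from (B3), the embedding $\B^\alpha_p\subseteq L^\infty$, the
bound $|\delta_h(F(u))|\le\|F\|_{C^1}|\delta_hu|$ and the identity
$\delta_h(bv)=b(\cdot+h)\delta_hv+(\delta_hb)v$.

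(iii) Apply the last estimate of (ii) to the integrand in
$F(u)-F(v)=\int_0^1DF(v+t(u-v))(u-v)\dd t$, and use (B3).
\end{proof}

\end{document}
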